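\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ph}{\varphi}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{All recursion operators for vacuum Einstein equations with symmetries
and for related sigma models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recursion operators of the vacuum Einstein equations with two commuting,
orthogonally transitive Killing vectors are shown to be exactly the rational
functions of a single operator, and all local symmetries to be point
symmetries. Both classifications are carried out for an arbitrary irreducible
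Riemannian target of dimension at least two. A nonconstant recursion operator
exists if and only if the target is locally symmetric.
\end{abstract}

\section{Introduction}

Since the work of Guthrie~\cite{G}, a recursion operator can be understood as
a B\"acklund transformation of the linearized equation to itself. Operators
of this kind are often obtainable from a zero curvature representation
(ZCR)~\cite{M1,I-M}. In this way Marvan~\cite{M} found a direct recursion
operator and a one-parameter family of inverse ones for the Einstein equations
with two Killing vectors. He observed that they produce no infinite series of
local symmetries and that no such series was known. He left open their action
on the Geroch group~\cite{Ge}.

The ZCR of these equations~\cite{B-Z,Ma} and their nonlocal symmetries are
known for general symmetric target spaces~\cite{B-M,Sch,L-P-P}. Papachristou
and Harrison~\cite{P-H} gave a recursion for nonlocal conserved charges, and
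Moeckel~\cite{Mo} computed the point symmetries of the hyperbolic Ernst
equation. Anderson and Torre~\cite{A-T} classified the local symmetries of the
unreduced Einstein equations, but their theorem does not apply to reductions.
To our knowledge, neither the recursion operators nor the local symmetries of
arbitrary order of the reduced equations have been classified.

Here we solve both problems, for a general irreducible target, and describe
the action of the operators on the Geroch algebra. The proofs use the method
of formal symmetries~\cite{M-S-Y}, together with the idea of Burchnall and
Chaundy~\cite{B-C} of letting an operator act on the eigenfunctions of another
one that commutes with it.

\section{Recursion operators}

Consider a real analytic system of PDE's in independent variables $x,y$, with
equation manifold $E$ and total derivatives $D_x,D_y$. Fix any point of $E$.
Let $\cF$ be the field of quotients of germs, at this point, of analytic
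functions of finitely many coordinates on $E$. A \emph{local symmetry} is a
solution of the linearized equation with components in $\cF$.

Let $U$ be the unknown of the linearized equation. Denote by $\cL$ the
$\cF$-space of linear forms in $U$ and its derivatives, taken modulo that
equation and its differential consequences. Following~\cite{G,M1}, a
\emph{recursion operator} $U\mapsto U'$ is given by formulas
\begin{equation}\label{ro}
P_x=AP+\alpha,\qquad P_y=BP+\beta,\qquad U'=CP+\gamma .
\end{equation}
Here $P$ is a finite column of pseudopotentials, $A,B,C$ are matrices over
$\cF$, and $\alpha,\beta,\gamma$ are columns over $\cL$. It is required that
the system for $P$ be compatible and that $U'$ satisfy the linearized equation
by virtue of~(\ref{ro}). The coefficients are thus local, but there is no
restriction on their order, on the number of pseudopotentials, or on the Lie
algebra generated by $A$ and $B$.

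Operators are added and composed by joining their sets of pseudopotentials.
Since $P$ contains constants of integration, an identification is needed. We
call~(\ref{ro}) \emph{trivial} if the components of $U'$ and all their total
derivatives span a finite-dimensional subspace of $\cL\oplus\cF P$. This means
that $U'$ satisfies a homogeneous system of finite type in which $U$ does not
occur. Two operators are identified if their difference is trivial. The
classes form an associative algebra over $\mathbb R$ (see Lemma~\ref{exp}),
the \emph{algebra of recursion operators}.

\section{The results}

Put $\rho=x+y>0$. For the metric
\[
ds^2=2f\,dx\,dy+\frac{\rho}{u}\bigl((dz^1+v\,dz^2)^2+u^2(dz^2)^2\bigr),
\]
with $f,u,v$ depending on $x,y$, the vacuum Einstein equations amount to a
quadrature for $f$ and the system
\begin{equation}\label{uv}
u_{xy}=\frac{u_xu_y-v_xv_y}{u}-\frac{u_x+u_y}{2\rho},\qquad
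v_{xy}=\frac{v_xu_y+u_xv_y}{u}-\frac{v_x+v_y}{2\rho}.
\end{equation}
This is a special case of the equation
\begin{equation}\label{eq}
\nabla_x\ph_y=\tau,\qquad \tau:=-\frac{\ph_x+\ph_y}{2\rho},
\end{equation}
for a map $\ph(x,y)$ into a pseudo-Riemannian manifold $M$. Indeed,
(\ref{uv}) corresponds to the hyperbolic plane with metric $(du^2+dv^2)/u^2$.
Other symmetric targets give the vacuum equations in higher dimensions, the
Einstein--Maxwell equations and the bosonic equations of supergravity
theories~\cite{B-M-G}.

Throughout, $M$ is real analytic, simply connected and of dimension $m\ge2$.
We assume that its holonomy is irreducible and that every self-adjoint
parallel endomorphism of $TM$ is scalar. For Riemannian $M$ the last condition
follows from irreducibility.

We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ for the curvature and
$\nabla_x,\nabla_y$ for the covariant total derivatives, so that
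$[\nabla_x,\nabla_y]=\Omega:=R(\ph_x,\ph_y)$. The linearization of~(\ref{eq})
is
\begin{equation}\label{lin}
\ell U:=\nabla_x\nabla_yU+\frac{\nabla_xU+\nabla_yU}{2\rho}
 +R(U,\ph_x)\ph_y=0 .
\end{equation}

When $\nabla R=0$, the operators $R(X,Y)$ span a parallel subbundle
$\mathfrak k\subset\operatorname{End}TM$. We then introduce a vector $U'$ and a
$\mathfrak k$-valued pseudopotential $\Lambda$ by
\begin{equation}\label{R}
\begin{aligned}
\nabla_xU'&=x\nabla_xU+\hf U+\Lambda\ph_x, &\qquad
\nabla_x\Lambda&=R(\ph_x,U'+yU),\\
\nabla_yU'&=-y\nabla_yU-\hf U+\Lambda\ph_y, &
\nabla_y\Lambda&=R(\ph_y,U'-xU).
\end{aligned}
\end{equation}
Our main result is the following.

\begin{theorem}\label{T1}
{\rm(i)} If $M$ is locally symmetric, then~{\rm(\ref{R})} defines a recursion
operator $\cR:U\mapsto U'$ for Eq.~{\rm(\ref{eq})}. The map $f\mapsto f(\cR)$
is an isomorphism of the field of real rational functions in one variable onto
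the algebra of all recursion operators.

{\rm(ii)} If $M$ is not locally symmetric, then every recursion operator is a
constant multiple of the identity.
\end{theorem}

The inverse operator $(\cR-\mu)^{-1}:Z\mapsto U$ is given by the same
system. One substitutes $U'=\mu U+Z$ in~(\ref{R}) and solves for the
derivatives of $U$ and $\Lambda$. For Eq.~(\ref{uv}), the direct and inverse
operators of~\cite{M} are $-2\cR$ and $(\cR-\mu)^{-1}$. With complex $\mu$
allowed, they therefore generate all recursion operators of~(\ref{uv}).

The second result shows that no infinite series of local symmetries exists.

\begin{theorem}\label{T2}
The local symmetries of Eq.~{\rm(\ref{eq})}, of any order, are exactly the
point symmetries
\[
c_0(\ph_x-\ph_y)+c_1(x\ph_x+y\ph_y)
+c_2\bigl(x^2\ph_x-y^2\ph_y+\hf(x-y)\zeta\bigr)+\xi .
\]
Here $c_i\in\mathbb R$, $\xi$ is an affine vector field on $M$, and $\zeta$ is
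a vector field with $\nabla\zeta=\mathrm{Id}$. If $M$ has no such field, as is
the case when $\nabla R=0$, then $c_2=0$.
\end{theorem}

Affine fields of the hyperbolic plane preserve the Ricci tensor, so they are
Killing fields. Hence the algebra of all local symmetries of~(\ref{uv}) is
five-dimensional, with generators
\[
\partial_x-\partial_y,\quad x\partial_x+y\partial_y,\quad \partial_v,\quad
u\partial_u+v\partial_v,\quad 2uv\,\partial_u+(v^2-u^2)\partial_v .
\]

The action on the Geroch algebra can be read off from~(\ref{R}). Setting
$U'=\mu U$ gives the eigenvalue problem
\begin{equation}\label{ev}
\begin{aligned}
(\mu-x)\nabla_xU&=\hf U+\Lambda\ph_x, &\qquad
\nabla_x\Lambda&=(\mu+y)R(\ph_x,U),\\
(\mu+y)\nabla_yU&=-\hf U+\Lambda\ph_y, &
\nabla_y\Lambda&=(\mu-x)R(\ph_y,U).
\end{aligned}
\end{equation}
Equip $\mathfrak g=TM\oplus\mathfrak k$ with its usual bracket, for which
$[X,Y]=-R(X,Y)$ and $[\Lambda,X]=\Lambda X$. Put $s=\sqrt{(\mu-x)(\mu+y)}$ and
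$\theta=s/(\mu-x)$. In terms of $\eta=sU+\Lambda$, system~(\ref{ev}) reads
\[
\nabla_x\eta+\theta[\ph_x,\eta]=0,\qquad
\nabla_y\eta+\theta^{-1}[\ph_y,\eta]=0 ,
\]
which is the standard ZCR in the adjoint representation.

Take $\eta$ holomorphic at $\mu=\infty$. Then its $TM$-part divided by $s$,
that is, $U=\sum_{n\ge0}U_n\mu^{-n-1}$, is the known generating function of
the Geroch symmetries (see~\cite{Sch} and~\cite[Eq.~(3.7)]{L-P-P}). The
coefficient $U_0$ is a Killing field and $U_n$ is the corresponding generator
of level $n$. The coefficients of~(\ref{R}) do not contain $\mu$, so comparing
powers of $\mu$ gives
\[
\cR U_n=U_{n+1},\qquad n\ge0,
\]
for suitable constants of integration. Thus $\cR$ raises the level by one, and
it produces all these symmetries from the Killing fields.

\section{The proofs}

As coordinates on $E$ we use $x,y,\ph$ and the components of
$\ph_k=\nabla_x^{k-1}\ph_x$ and $\ph_{-k}=\nabla_y^{k-1}\ph_y$, $k\ge1$.
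A tensor with components in $\cF$ is called \emph{$x$-parallel} if it depends
only on $x,\ph$ and is parallel for fixed $x$. Parallel objects defined on a
small ball extend to $M$ by analyticity. We need two consequences of our
assumptions on $M$.

\medskip\noindent
(H1) $R\ne0$, parallel vector fields vanish, and nonzero parallel
endomorphisms are invertible.

\smallskip\noindent
(H2) Let $a$ be a nonscalar parallel endomorphism, and let $T=R$ or
$T=\nabla_ZR$. If $T(aX,X)X=0$ for all $X$, then $T=0$.

\medskip
The first follows from irreducibility. For the second, the self-adjoint part
of $a$ and the square of its skew part are scalar, and that square is negative
by (H1). Hence $a=c+c'J$, where $c'\neq0$ and $J$ is a (pseudo-)K\"ahler
structure. Now $T$ has the symmetries of a K\"ahler curvature tensor, and
$\langle T(JX,X)X,JX\rangle=0$ for all $X$. Such a tensor is
zero~\cite[Ch.~IX, Prop.~7.1]{K-N}.

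\subsection{The operator and its inverses}\label{s:ex}

Let $\nabla R=0$. Denote by $\bar\ell$ the operator $\ell$ with $x$ and $y$
interchanged. By the Bianchi identity,
$\ell-\bar\ell=[\nabla_x,\nabla_y]-\Omega$. So the compatibility condition for
a vector unknown is that $\ell$ and $\bar\ell$ agree on it.

From~(\ref{R}), without commuting any derivatives, we get
\begin{align*}
\nabla_y\nabla_xU'&=x\nabla_y\nabla_xU+\hf\nabla_yU+\Lambda\tau
 -R(U'-xU,\ph_y)\ph_x,\\
\frac{\nabla_xU'+\nabla_yU'}{2\rho}&=\frac{x\nabla_xU-y\nabla_yU}{2\rho}
 -\Lambda\tau .
\end{align*}
We add these equations and use the invariance of~(\ref{R}) under
$x\leftrightarrow y$, $U\mapsto-U$. This gives
\begin{equation}\label{ll}
\bar\ell U'=x\,\bar\ell U,\qquad \ell U'=-y\,\ell U .
\end{equation}
By the Ricci identity, the elements of $\mathfrak k$ are derivations of $R$.
Therefore
\begin{align*}
[\nabla_x,\nabla_y]\Lambda
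&=-\rho R(\tau,U)+R(\ph_y,\Lambda\ph_x-\hf U)-R(\ph_x,\Lambda\ph_y+\hf U)\\
&=-R(\Lambda\ph_x,\ph_y)-R(\ph_x,\Lambda\ph_y)=[\Omega,\Lambda],
\end{align*}
which is the compatibility condition for $\Lambda$.

If $U$ solves~(\ref{lin}), then~(\ref{ll}) gives $\ell U'=\bar\ell U'=0$. Hence
$\cR$ is a recursion operator. Suppose instead that $Z=U'-\mu U$ is a given
solution of~(\ref{lin}) and that $U,\Lambda$ are the unknowns. Then~(\ref{ll})
gives $(x-\mu)\bar\ell U=0$ and $(y+\mu)\ell U=0$. Hence $Z\mapsto U$ is a
recursion operator too, for any $\mu\in\mathbb C$. Using partial fractions and
real parts, we obtain $f(\cR)$ for every real rational function $f$.

\subsection{A lemma on total derivatives}

For a flat one-dimensional target, Eq.~(\ref{eq}) is the
Euler--Poisson--Darboux (EPD) equation $2\rho\ph_{xy}+\ph_x+\ph_y=0$. Put
$p_0=\ph$, $p_k=\rho^k\ph_k$ and $\delta=\rho D_y$. Applying $D_x^{k-1}$ to
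the EPD equation, we find
\begin{equation}\label{epd}
(\delta-k+\hf)\,p_k=(\hf-k)(\delta-k+1)\,p_{k-1},\qquad k\ge1 .
\end{equation}
We shall twice use the associated rational functions
\[
r_0=1,\qquad r_k(z)=\prod_{j=1}^k\frac{(\hf-j)(z-j+1)}{z-j+\hf}.
\]
At $z=n-\hf$ the function $r_n$ has a simple pole, while $r_0,\dots,r_{n-1}$
are regular. We now return to a general target.

\begin{lemma}\label{int}
Let $b$ be a tensor with components in $\cF$ such that
$\nabla_yb=T(\ph_x,\ph_y)$, where $T$ is a tensor-valued bilinear form
depending only on $x,\ph$. Then $T$ is symmetric, and both $T$ and
$b+\rho T(\ph_x,\ph_x)$ are $x$-parallel. In particular, if $\nabla_yb=0$,
then $b$ is $x$-parallel.
\end{lemma}

\begin{proof}
Induction based on $\nabla_y\ph_{k+1}=\nabla_x\nabla_y\ph_k-\Omega\ph_k$ gives
\[
\nabla_y\ph_k=-\frac{\ph_k}{2\rho}+G_k+H_k\ph_y,\qquad k\ge1 .
\]
Here $G_k$ and $H_k$ are polynomials in $\rho^{-1},\ph_1,\dots,\ph_{k-1}$
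whose coefficients are tensor fields on $M$. They are homogeneous of degrees
$k+1$ and $k$, where $\deg\rho^{-1}=1$ and $\deg\ph_j=j$. Every term of $G_k$
contains $\rho^{-1}$ and some $\ph_j$. Every term involving curvature is at
least quadratic in the $\ph_j$.

If $b$ depended on $\ph_{-k}$, with $k\ge1$ maximal, then $\nabla_yb$ would
depend on $\ph_{-k-1}$. So $b$ is a function of $x,\rho,\ph$ and of
$p_k=\rho^k\ph_k$, $1\le k\le n$, for some $n\ge1$. On such tensors
$\rho\nabla_y=Y_0+\rho\ph_y^iY_i$, where
\begin{align*}
Y_0&=\rho\,\partial_\rho+\sum_k\bigl((k-\hf)p_k+g_k\bigr)\cdot\partial_{p_k},\\
Y_i&=\partial_{\ph^i}+\Gamma_i+\sum_k(h_ke_i-\Gamma_ip_k)\cdot\partial_{p_k}.
\end{align*}
In these formulas $e_i$ is the coordinate frame and $\Gamma_i$ are the
connection matrices. The polynomials $g_k=\rho^{k+1}G_k$ and $h_k=\rho^kH_k$
in $p_1,\dots,p_{k-1}$ have coefficients depending only on $\ph$. The equation
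for $b$ splits into
\begin{equation}\label{split}
Y_0b=0,\qquad Y_ib=t_i:=\rho^{-1}T(p_1,e_i).
\end{equation}
Note that $Y_0t_i=-\hf t_i$.

Give $p_k$ the weight $k-\hf$ and $\partial_{p_k}$ the opposite weight. In a
monomial $p_{j_1}\cdots p_{j_q}$ of $g_k$, each index is less than $k$ and the
sum of the indices is at most $k$. So its weight is less than $k-\hf$.
Consequently $\ad Y_0$ multiplies a $\rho$-independent term of weight $w$ by
$w$ and adds terms of lower weight. The lowest possible weight is $-\nu$,
where $\nu=n-\hf$. Let $N\ge0$ bound the weights occurring in the $Y_i$, and
put
\[
\pi(z)=\prod_{w\in\frac12\mathbb Z,\ -\nu<w\le N}(z-w).
\]
Then $\pi(\ad Y_0)Y_i$ contains only terms of weight $-\nu$, so it equals
$c_i^j(\ph)\,\partial/\partial p_n^j$.

We compute $c_i^j$ at $p=0$. Since $g_k$ vanishes there, only the linear part
of $g_k$ and the constant part of $h_k$ contribute. These contain no
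curvature. Thus $c_i^j=c\,\delta_i^j$, where $c$ is the corresponding constant
for the scalar EPD equation.

For that equation, $Y_0$ is triangular on linear forms in $p_1,\dots,p_n$,
with distinct eigenvalues. Let $I=p_n+\cdots$ be the form with $Y_0I=\nu I$,
and let $\kappa$ be the constant $Y_1I$. Then $c=\pi(-\nu)\kappa$ and
$(\delta-\nu)I=\kappa\,\delta p_0$. In the last equation substitute the
solution $p_k=r_k(z)\rho^z$ of~(\ref{epd}) and let $z\to\nu$. We obtain
$\kappa\nu=\operatorname{res}_{z=\nu}r_n\ne0$.

Applying $\pi(\ad Y_0)Y_i$ to $b$ and using~(\ref{split}), we now get
\[
\pi(-\nu)\,\kappa\,\frac{\partial b}{\partial p_n^i}=\pi(Y_0)t_i
=\pi(-\hf)\,t_i .
\]
If $n\ge2$, then $\pi(-\hf)=0$ and $b$ does not depend on $p_n$. So we may
take $n=1$. Then $\nu=\hf$, $\kappa=-\hf$, and
$\partial b/\partial\ph_x^i=-2\rho T(\ph_x,e_i)$. Hence $T$ is symmetric and
$b=-\rho T(\ph_x,\ph_x)+b_0(x,y,\ph)$. The original equation becomes
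\[
\partial_yb_0+\nabla_{\ph_y}b_0-\rho(\nabla_{\ph_y}T)(\ph_x,\ph_x)=0,
\]
and its three terms vanish separately.
\end{proof}

\subsection{Formal expansions}

In terms of $W=\rho^{1/2}U$, Eq.~(\ref{lin}) reads
\begin{equation}\label{W}
\nabla_x\nabla_yW+KW=0,\qquad K=R(\,\cdot\,,\ph_x)\ph_y+\frac1{4\rho^2}.
\end{equation}
Let $\cM$ be the space of formal series $\sum_{k\le n}\omega_k\nabla_x^kW$
whose coefficients $\omega_k$ are covectors over $\cF$. The largest $k$ with
$\omega_k\ne0$ is the \emph{order} of the series. We let $D_x$ act by
composition, and $D_y$ by the Leibniz rule and $\nabla_yW=-\nabla_x^{-1}KW$.
These actions commute. The first raises the order by exactly one, and the
second does not raise it. As~(\ref{W}) holds in $\cM$, there is a natural
$\cF$-linear map $\iota:\cL\to\cM$ commuting with $D_x,D_y$.

For a series $L=\sum_{k\le n}a_k\nabla_x^k$ with endomorphism coefficients we
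have
\begin{equation}\label{comm}
(\nabla_x\nabla_y+K)LW=\nabla_x\,[\nabla_y+\nabla_x^{-1}K,\,L]\,W .
\end{equation}
We call $L$ a \emph{formal recursion operator} if the commutator vanishes.
Such series form an algebra. For each of them, the substitution
$L^*:\omega W\mapsto\omega LW$ is an $\cF$-linear map of $\cM$ that commutes
with $D_x,D_y$.

Given a recursion operator $S$ of the form~(\ref{ro}), extend $\iota$ to
$\cL\oplus\cF P$ by $\iota P=(D_x-A)^{-1}\iota\alpha$. By compatibility, the
column $(D_y-B)\iota P-\iota\beta$ is annihilated by $D_x-A$, so it is zero.
The extension thus commutes with $D_x,D_y$. Hence
$\rho^{1/2}\iota U'=\hat SW$ defines a formal recursion operator $\hat S$.
Sums of operators go to sums. Compositions go to products, because $\hat S^*$
commutes with $D_x,D_y$.

\begin{lemma}\label{exp}
$\hat S=0$ if and only if $S$ is trivial. Hence the classes of recursion
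operators form a subalgebra of the algebra of formal recursion operators.
\end{lemma}

\begin{proof}
We first show that $\iota$ is injective on $\cL$. The components of $D_x^kU$,
$k\ge1$, and of $D_y^kU$, $k\ge0$, form a basis of $\cL$. The images of the
latter have order $\le0$. So it suffices to prove that the components of
$\iota D_y^kU$, $0\le k\le n$, are independent.

The coefficients of these series are polynomial in the derivatives of $\ph$.
Setting all these derivatives to zero commutes with $D_x,D_y$ and
turns~(\ref{lin}) into $m$ copies of the EPD equation. By~(\ref{epd}), with $x$
and $y$ interchanged, $\rho^k\iota D_y^kU$ then becomes $r_k(\rho D_x)U$. The
functions $r_0,\dots,r_n$ are linearly independent, so the constant matrix of
their Laurent coefficients at infinity has rank $n+1$. The specialized series
are therefore independent. Thus some maximal minor of the coefficient matrix
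is nonzero after the specialization, and hence also before it.

It follows that the kernel of $\iota$ on $\cL\oplus\cF P$ is
finite-dimensional. If $\hat S=0$, this kernel contains all derivatives of
$U'$, so $S$ is trivial. If $\hat S\ne0$, the series $\iota D_x^kU'$ have
unbounded order, so $S$ is not trivial.
\end{proof}

\begin{lemma}\label{ord}
Let $L=a\nabla_x^n+b\nabla_x^{n-1}+\cdots$ with $a\ne0$, $n\in\mathbb Z$.
Suppose that the commutator in~{\rm(\ref{comm})} has order less than $n-1$.
Then $n=0$, and both $a$ and the quadratic form
$X\mapsto[R(\,\cdot\,,X)X,a]$ are $x$-parallel.
\end{lemma}

\begin{proof}
We have $[\nabla_y,\nabla_x^n]=-n\Omega\nabla_x^{n-1}+\cdots$. The terms of
orders $n$ and $n-1$ in the commutator therefore give
\[
\nabla_ya=0,\qquad \nabla_yb=na\Omega-[K,a].
\]
By Lemma~\ref{int}, $a$ is $x$-parallel, so it commutes with all $R(X,Y)$. The
same lemma shows that
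\[
T(X,Y)=naR(X,Y)-[R(\,\cdot\,,X)Y,a]
\]
is symmetric and $x$-parallel. By the Bianchi identity
$R(\,\cdot\,,X)Y-R(\,\cdot\,,Y)X=-R(X,Y)$, we have
$T(X,Y)-T(Y,X)=2naR(X,Y)$. Hence $n=0$ by (H1).
\end{proof}

In particular, every nonzero formal recursion operator has order zero. It is
determined by its leading coefficient, since the difference of two operators
with the same leading coefficient has negative order.

\subsection{Proof of Theorem~\ref{T1}(ii)}

Let $\nabla R\ne0$, and let $L=a+b\nabla_x^{-1}+c\nabla_x^{-2}+\cdots$ be a
formal recursion operator. By Lemma~\ref{ord}, $a$ commutes with
$(\nabla_ZR)(\,\cdot\,,X)X$. Applying the commutator to $X$ gives
$(\nabla_ZR)(aX,X)X=0$. By (H2), $a=a(x)$ is scalar. Then $\nabla_yb=0$, so
$b$ is $x$-parallel.

The term of order $-2$ in the commutator of~(\ref{comm}) gives
$\nabla_yc=a'K-b\Omega-[K,b]$. Thus Lemma~\ref{int} applies to $c+a'/(4\rho)$,
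with
\[
T(X,Y)=a'R(\,\cdot\,,X)Y-bR(X,Y)-[R(\,\cdot\,,X)Y,b].
\]
Symmetry of $T$ means that $(a'+2b)R(X,Y)=0$, whence $b=-a'/2$. So the form
$T(X,X)=a'R(\,\cdot\,,X)X$ is $x$-parallel. A curvature tensor is determined
by this form, so $a'\nabla R=0$. Therefore $a$ is constant and $L=a$.
Lemma~\ref{exp} completes the proof.\qed

\subsection{Proof of Theorem~\ref{T1}(i)}

Let $\nabla R=0$. By~(\ref{R}), $\iota\Lambda$ has negative order and
$\nabla_x(U'-xU)=-\hf U+\Lambda\ph_x$. Hence
\begin{equation}\label{Rhat}
\hat\cR=x-\hf\nabla_x^{-1}+\cdots .
\end{equation}
The operator $f(\cR)$ of Section~\ref{s:ex} has the expansion $f(\hat\cR)$,
with leading coefficient $f(x)$. So $f\mapsto f(\cR)$ is an injective
homomorphism.

This also identifies the operators of~\cite{M}. Their leading coefficients are
found by keeping only the terms with $U_x,V_x$ in the equations given there
for the pseudopotentials. The results are $-2x$ and $(x-\mu)^{-1}$.

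To prove surjectivity, we study~(\ref{ev}) over the field $\cF(\mu)$, where
$\mu$ is an indeterminate with $D_x\mu=D_y\mu=0$. Fix analytic frames of $TM$
and $\mathfrak k$, and write $\psi=(U,\Lambda)$ as a column.

\begin{lemma}\label{irr}
Let $\psi\ne0$ solve~{\rm(\ref{ev})}, with components in an $\cF(\mu)$-space
on which $D_x,D_y$ act according to the Leibniz rule.

{\rm(a)} The components of $\psi$ are linearly independent over $\cF(\mu)$.

{\rm(b)} If $\Phi$ is a matrix over $\cF(\mu)$ and $\Phi\psi$ also
solves~{\rm(\ref{ev})}, then $\Phi$ is a scalar in $\mathbb R(\mu)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection of $\mathfrak g$ onto $TM$, and put
\[
N_X(U,\Lambda)=\bigl(\Lambda X,\ (\mu-x)(\mu+y)R(X,U)\bigr).
\]
System~(\ref{ev}) is $D_x\psi=A_\mu\psi$, $D_y\psi=B_\mu\psi$, where
\[
A_\mu=-\ph_x^i\Gamma_i+\frac{\hf\Pi+N_{\ph_x}}{\mu-x},\qquad
B_\mu=-\ph_y^i\Gamma_i+\frac{-\hf\Pi+N_{\ph_y}}{\mu+y}.
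\]
Let $\chi$ be a solution of this system, or of the direct sum of two copies of
it. Choose a maximal independent set $\chi_I$ of its components and write
$\chi=H\chi_I$. The rows of $H$ with indices in $I$ form the unit matrix, and
\begin{equation}\label{ric}
D_xH=A_\mu H-H(A_\mu H)_I,\qquad D_yH=B_\mu H-H(B_\mu H)_I .
\end{equation}
Suppose that $H$ depends on $\ph_k$, with $k\ge1$ maximal. Then $D_xH$ depends
on $\ph_{k+1}$, while the right-hand side does not. The same argument excludes
$\ph_{-k}$. So $H$ depends only on $x,y,\ph,\mu$, and we can
split~(\ref{ric}) with respect to $\ph_x$ and $\ph_y$.

The terms free of $\ph_x$ give
\[
\partial_xH_{ij}=\frac{\Pi_{ii}-\Pi_{jj}}{2(\mu-x)}\,H_{ij},\qquad
\Pi_{ii}\in\{0,1\}.
\]
If $H_{ij}$ is a nonzero rational function of $\mu$, the residue of
$\partial_xH_{ij}/H_{ij}$ at $\mu=x$ is an integer. Thus $H_{ij}=0$ unless
$\Pi_{ii}=\Pi_{jj}$, and consequently $\partial_xH=\partial_yH=0$. The terms
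linear in $\ph_x,\ph_y$ show that the column space of $H$ is invariant under
$\nabla_X-N_X/(\mu-x)$ and $\nabla_X-N_X/(\mu+y)$. It is therefore invariant
under $\nabla_X$ and $N_X$.

(a) Take $\chi=\psi$. The column space is a sum of a subspace of $TM$ and a
subspace of $\mathfrak k$. For generic real $\mu$ the first summand is a
parallel distribution, so it is $0$ or $TM$. If it is $0$, invariance under
$N_X$ forces the second summand to vanish, contrary to $\psi\ne0$. So it is
$TM$, and then the second summand contains all $R(X,U)$. Hence the column
space is all of $\mathfrak g$.

(b) Take $\chi=(\psi,\Phi\psi)$ and $\chi_I=\psi$. We find that
$\Phi=\Phi_1\oplus\Phi_2$ preserves $TM$ and $\mathfrak k$, depends only on
$\ph,\mu$, is parallel, and commutes with all $N_X$. In particular,
$R(X,\Phi_1U)=\Phi_2R(X,U)$. Setting $U=X$ and using (H2), we see that
$\Phi_1$ is scalar. Then $\Phi_2$ is the same scalar, which depends on $\mu$
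alone because $\Phi$ is parallel.
\end{proof}

We now let $\mu$ act on $\cM$ as $\hat\cR^*$. By~(\ref{Rhat}),
\[
(\mu-x)\bigl(\omega_k\nabla_x^kW+\cdots\bigr)
=(k-\hf)\,\omega_k\nabla_x^{k-1}W+\cdots .
\]
As $k-\hf\ne0$, the map $\mu-x$ is bijective and lowers the order by one.
A polynomial in $\cF[\mu]$ that does not vanish at $\mu=x$ is then inverted by
a geometric series. So $\cM$ is a vector space over $\cF(\mu)$.

Let $\cO\subset\cF(\mu)$ be the ring of functions without a pole at $\mu=x$.
It is a principal ideal domain, it is stable under $D_x$, and its elements do
not raise the order. Since $D_x$ does raise the order, we conclude:
\begin{equation}\label{fg}
\text{$\cM$ has no nonzero finitely generated $D_x$-stable $\cO$-submodule.}
\end{equation}

The column $\psi=(\iota U,\iota\Lambda)$ obtained from the expansion of $\cR$
solves~(\ref{ev}) in $\cM$. Let $\cV$ be the $\cF(\mu)$-span of its
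components. It is stable under $D_x,D_y$, so it contains $\iota\cL$.

Let $S$ be any recursion operator, with pseudopotentials $P$. By
Lemma~\ref{ord} and~(\ref{Rhat}), the formal recursion operator
$[\hat S,\hat\cR]$ has negative order, so it vanishes. Hence $\hat S^*$ is
$\cF(\mu)$-linear, and $\tilde\psi=\hat S^*\psi$ also solves~(\ref{ev}).

The space $\cV'=\cV+\cF(\mu)\,\iota P$ is stable under $D_x,D_y$ and contains
the components of $\hat S^*\iota U$. So the image of $\tilde\psi$ in
$\cM/\cV'$ has zero $TM$-part, and it vanishes by Lemma~\ref{irr}(a). Thus the
$\cF(\mu)$-span $\tilde\cV$ of the components of $\tilde\psi$ lies in $\cV'$.

Suppose that $\tilde\cV\not\subset\cV$. By Lemma~\ref{irr}(a), the projection
of $\tilde\cV$ to $\cQ=\cV'/\cV$ is then injective. Let $\cQ_0\subset\cQ$ be
the $\cO$-module generated by the classes of $\iota P$. It is finitely
generated and spans $\cQ$ over $\cF(\mu)$. It is also $D_x$-stable, because
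$D_x\iota P\equiv A\,\iota P$ modulo $\cV$ and $A$ does not contain $\mu$. The
preimage of $\cQ_0$ in $\tilde\cV$ is therefore a nonzero finitely generated
$D_x$-stable $\cO$-module. This contradicts~(\ref{fg}).

Hence $\tilde\psi=\Phi\psi$ for a matrix $\Phi$ over $\cF(\mu)$. By
Lemma~\ref{irr}(b), $\Phi=f(\mu)$ with $f$ real and rational. Taking
$TM$-parts gives $\hat S=f(\hat\cR)$, and $S=f(\cR)$ by Lemma~\ref{exp}.\qed

\subsection{Proof of Theorem~\ref{T2}}

Let $\ell Q=0$. Denote by $Q_*U$ the covariant derivative of $Q$ along a
variation $U$ of $\ph$; its components lie in $\cL$. Differentiate $\ell Q=0$
along $U$. Moving this derivative past $\nabla_x$ and $\nabla_y$ produces only
the operators $R(U,\ph_x)$ and $R(U,\ph_y)$, differentiated at most once. So
$\ell(Q_*U)$ is a linear form in $U,\nabla_xU,\nabla_yU$. If we write
$\rho^{1/2}\iota Q_*U=LW$, the commutator in~(\ref{comm}) therefore has order
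at most zero.

Suppose that $Q$ depends on $\ph_n$, with $n\ge1$ maximal. Then $L$ has order
$n$ and leading coefficient $a=\partial Q/\partial\ph_n$. Lemma~\ref{ord}
excludes $n\ge2$. For $n=1$ we still have $\nabla_ya=0$, so $a$ is
$x$-parallel. The same argument applies with $x$ and $y$ interchanged. Thus
\[
Q=a(x)\ph_x+b(y)\ph_y+\xi(x,y,\ph),
\]
where $a(x)$ and $b(y)$ are parallel endomorphisms.

Put $h=(a+b)/(2\rho)$, and let the subscripts on $h,\xi$ denote partial
derivatives. Substitution into~(\ref{lin}) yields
\begin{align*}
0={}&R(a\ph_x,\ph_x)\ph_y+R(b\ph_y,\ph_y)\ph_x
 +\bigl(\nabla^2_{\ph_x,\ph_y}\xi+R(\xi,\ph_x)\ph_y\bigr)\\
&+(\nabla_{\ph_y}\xi_x-h_x\ph_y)+(\nabla_{\ph_x}\xi_y-h_y\ph_x)
 +\Bigl(\xi_{xy}+\frac{\xi_x+\xi_y}{2\rho}\Bigr).
\end{align*}
The six summands have different bidegrees in $\ph_x,\ph_y$, so each of them
vanishes. By (H2), the first two say that $a$ and $b$ are scalar. The third
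says that $\xi$ is affine for fixed $x,y$. The next two give
$\nabla\xi_x=h_x\,\mathrm{Id}$ and $\nabla\xi_y=h_y\,\mathrm{Id}$.

If $h$ is constant, then $\xi_x=\xi_y=0$ by (H1), while $a=c_0+c_1x$ and
$b=-c_0+c_1y$.

If $h$ is not constant, there is a field $\zeta$ with
$\nabla\zeta=\mathrm{Id}$. It satisfies $\nabla^2\zeta=0$, hence
$R(X,Y)\zeta=0$ and $R(\zeta,X)=0$. So $\zeta$ is affine. By (H1),
$\xi-h\zeta$ is independent of $x,y$, and the last summand gives
$2\rho h_{xy}+h_x+h_y=0$. On the other hand,
$\rho h_{xy}+h_x+h_y=(\rho h)_{xy}=0$. Hence $h_{xy}=h_x+h_y=0$, that is,
$2h=c_1+c_2(x-y)$. It follows that $a=c_0+c_1x+c_2x^2$ and
$b=-c_0+c_1y-c_2y^2$.

In both cases $Q$ has the stated form. Conversely, all six summands vanish for
every such $Q$. Finally, if $\nabla R=0$, differentiating $R(X,Y)\zeta=0$
would give $R=0$, so no field $\zeta$ exists.\qed

\end{document}
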